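\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\title{Collectively jammed packings of congruent balls\\ with arbitrarily low density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, in every dimension $d\geq 2$, congruent balls can be collectively jammed in a flat torus at arbitrarily low density. The construction uses patterns of vacancies in the triangular lattice to prescribe the infinitesimal motions of a periodic framework.
\end{abstract}

\section{Introduction}

A packing of hard balls is jammed when the balls hold each other in place. The lowest density at which this can happen is called the {\em jamming threshold} \cite{TS07}. It depends on the motions which are to be excluded. This paper determines the threshold for congruent balls when all of them may move at once, subject to periodic boundary conditions.

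\paragraph{Jamming categories.} Torquato and Stillinger \cite{TS01} call a packing {\em locally jammed} if no single ball can move, {\em collectively jammed} if no set of balls can move while the boundary is fixed, and {\em strictly jammed} if this remains true when the boundary may deform without gaining volume. Our boundary is a lattice of periods, as in \cite{DTSC,Con,CSS}. Other boundary conditions give different notions, which are compared in \cite{KART}.

\paragraph{Sparse packings.} B\"or\"oczky \cite{Bor} found locally jammed packings of congruent disks with density zero. They consist of thin bridges lined with strictly convex chains of disks. Kahle \cite{Kah} adapted them to a square. He noted that they appear to be flexible when many disks move together, and asked about the path components of the space of configurations. Dennis and Corwin \cite{DC} obtained mechanically stable packings of vanishing density by using balls of different sizes.

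For congruent balls, Torquato and Stillinger \cite{TS07} expected both the collective and the strict threshold to be ``well above zero''. They proposed the tunneled crystals, of density $0.4936\ldots$, as minimizers in dimension three. In the plane, Connelly, Shen and Smith \cite{CSS} gave collectively jammed packings of density about $0.59$.

\paragraph{Main contribution.} We show that the collective threshold for periodic packings is zero.

\begin{theorem}\label{main}
Let $d\geq 2$. For every sufficiently large odd integer $L$, some flat $d$-torus carries a collectively jammed packing of congruent balls with density at most $C_d/\sqrt{L}$, where $C_d$ depends only on $d$. All non-zero periods of the torus are longer than $L$ diameters. For $d=2$ the torus is rectangular.
\end{theorem}

\noindent
The torus is part of the construction. We make no claim about strict jamming, or about motions which break the periodicity.

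\begin{cor}\label{disconnected}
In every dimension $d\geq 2$, the configuration space of labeled congruent hard balls in a flat torus can have several components of positive measure at arbitrarily low density.
\end{cor}

\paragraph{Overview.} We start from a subset of the triangular lattice in which thin walls separate large holes. This packing is not jammed, since the holes have straight sides. We place vacancies in each wall so that it has exactly one infinitesimal deformation, which bends both of its sides into parabolas. A small step along this deformation gives convex chains, as in B\"or\"oczky's bridges. Under compression, these chains press on the wall uniformly, while the wall fixes their shape.

\medskip
Section~\ref{sec:jamming} recalls the basic notions, and Section~\ref{sec:principle} gives four linear conditions under which a deformation leads to a jammed packing. In Section~\ref{sec:techniques} we make vacancies impose linear relations on velocities, and in Section~\ref{sec:wall} we combine these relations into a wall. The four conditions are verified in Sections~\ref{sec:periodic} and \ref{sec:second}. Section~\ref{sec:higher} treats higher dimensions, and Section~\ref{sec:conclusion} lists open problems.

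\section{Jamming and periodic frameworks}\label{sec:jamming}

We use the language of periodic frameworks \cite{BS10} and of the rigidity theory of packings \cite{Con,CSS}.

\paragraph{Periodic packing.} A packing is given by its set of centers $P\subset \mathbb{R}^d$, a finite union of orbits of a lattice $\Lambda$. The diameter of the balls is the least distance $D(P)$ between two centers. A pair $e=pq$ at this distance is a {\em contact}, and we put $p_e=p-q$. All non-zero periods are assumed to be longer than the diameter.

\paragraph{Fields and flexes.} A field $U:P\to\mathbb{R}^d$ is {\em equivariant} if $U(p+\lambda)=U(p)+A\lambda$ for all $\lambda\in\Lambda$, with a linear map $A$. It is {\em periodic} if $A=0$. We write $U_e=U(p)-U(q)$. A {\em flex} of a set $E$ of contacts is a field with $p_e\cdot U_e=0$ for all $e\in E$.

\paragraph{Stress.} A stress is a periodic function $\omega:E\to\mathbb{R}$. It is in {\em equilibrium} if $\sum_q\omega_{pq}(p-q)=0$ at every $p$. Positive values stand for compression. Sums over $E$ are taken modulo periods.

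\paragraph{Collective jamming.} The packing is collectively jammed in $\mathbb{R}^d/\Lambda$ if every periodic field $Z$ with $p_e\cdot Z_e\geq 0$ on all contacts is constant. Equivalently, the only nearby packings of the same balls in the same torus are its translates \cite{Con,CSS}.

\medskip
The next fact is due to Connelly \cite{Con}. We include a short proof.

\begin{lemma}\label{backbone}
If $P$ is a local maximum of $D$ in a fixed torus, then a non-empty subset of its balls is collectively jammed.
\end{lemma}

\noindent
{\em Proof.}\ Take a minimal subset $X$ which is itself a local maximum with value $D(P)$. Suppose that a non-constant periodic field $Z$ satisfies $p_e\cdot Z_e\geq0$ on the contacts of $X$. For small $\tau>0$, the configuration $X+\tau Z$ is again a local maximum with the same value, and balls with different values of $Z$ no longer touch. By minimality, each level set of $Z$ can be freed of all contacts by an arbitrarily small move. Making these moves together gives a contradiction. \hfill$\Box$

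\medskip
Corollary~\ref{disconnected} follows from Theorem~\ref{main}. Modulo translations, a jammed configuration is a strict local maximum of $D$. For slightly smaller balls, it is therefore an interior point of a component confined to a small neighborhood. At low density one ball can be relocated to an empty region, which gives an interior point of another component.

\section{The main jamming principle}\label{sec:principle}

The following criterion produces a jammed packing near one which is not jammed. Its last condition is of the kind used in the second-order theory of Connelly and Whiteley \cite{CW}.

\begin{theorem}\label{principle}
Let $P$ be a $\Lambda$-periodic packing of unit diameter and $E$ a periodic set of contacts, such that:

(a) every periodic flex of $E$ is constant;

(b) there is an equivariant flex $U$ of $E$ with $p_e\cdot U_e>0$ on all contacts outside $E$;

(c) there are stresses $\omega$ and $\omega'$ on $E$, with $\omega\geq0$ in equilibrium, $\omega'>0$ wherever $\omega=0$, and
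\begin{equation}\label{balance}
\sum_q\omega'_{pq}(p-q)+\sum_q\omega_{pq}U_{pq}=0\quad\mbox{at every } p;
\end{equation}

(d) there is an equivariant field $V$ with $2p_e\cdot V_e+|U_e|^2\geq0$ on $E$, and with equality wherever $\omega>0$.

\medskip
Then, for all small $t>0$, the torus of the configuration $X(p)=p+tU(p)+t^2V(p)$ carries a collectively jammed packing of at most $|P/\Lambda|$ balls of diameter $1+O(t)$.
\end{theorem}

\noindent
{\em Proof.}\ Put $\gamma_e(Y)=|Y_e|^2-1$ and $\Omega=\omega+t\omega'$. Below, $c,C_0,C$ denote positive constants independent of $t$ and of a parameter $\eta\in(0,1)$.

By (b) and (d), we have $D(X)^2\geq1-C_0t^3$ and $\sum_E\Omega_e\gamma_e(X)=O(t^3)$. By (c), we have $\Omega\geq ct$ on $E$ and $\sum_q\Omega_{pq}X_{pq}=O(t^2)$ at every $p$.

Maximize $D(X+Z)$ over the periodic fields $Z$ with mean zero and $|Z|\leq\eta t$. Expanding the squares gives
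\[
\sum_E\Omega_e\gamma_e(X+Z)\leq C(t^3+\eta^2t^2).
\]
At a maximizer, every $\gamma_e(X+Z)$ is at least $-C_0t^3$. Since $\Omega\geq ct$, it follows that $|\gamma_e(X+Z)|\leq C(t^2+\eta^2t)$ on $E$. But $\gamma_e(X+Z)=2p_e\cdot Z_e+O(t^2)$ on $E$, so (a) yields
\[
|Z|\leq C(t^2+\eta^2t).
\]
If first $\eta$ and then $t$ are small, this is less than $\eta t$. The maximizer is thus a local maximum of $D$, with $D=1+O(t)$, and Lemma~\ref{backbone} applies. \hfill$\Box$

\section{From vacancies to linear relations}\label{sec:techniques}

We label the sites of the triangular lattice by $(x,y)$, with $y\in\mathbb{Z}$ and $x\in\mathbb{Z}+y/2$, and place them at $(x,y\sqrt3/2)$. We refer to $x$ as the column and $y$ as the row. Some sites are declared {\em vacant}, and {\em no two vacancies will ever be adjacent}. The framework consists of the other sites and all unit edges between them.

Write the velocity of a site as $(2u,2w/\sqrt3)$. A field is a flex exactly when the two ends of each edge agree in
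\begin{equation}\label{edges}
u \ \mbox{(horizontal)},\qquad w+u\ \mbox{(rising to the right)},\qquad w-u\ \mbox{(rising to the left)}.
\end{equation}
The values of $w$ on an even row form its {\em array} $(w_i)$. The {\em kink} of the array at $i$ is $\kappa_i=w_{i-1}-2w_i+w_{i+1}$. The {\em dipole} $\delta_m$ is the array with entries $-1$ at $m-1$, $1$ at $m+1$ and zero elsewhere. Its kinks at $m-2,\dots,m+2$ are
\begin{equation}\label{dipole}
-1,\quad 2,\quad 0,\quad -2,\quad 1.
\end{equation}

\paragraph{Layers.} A layer consists of two consecutive even rows and the odd row between them. It is specified by a partition of the integers into intervals with at least two elements, called {\em cells}. The site in column $i+\frac12$ of the odd row is vacant exactly when $i$ and $i+1$ lie in different cells.

\begin{lemma}\label{layer}
Consider a cell with no vacancy in its two even rows. Let $u,u'$ be the horizontal variables and $w,w'$ the arrays of its lower and upper row, and call $s=u-u'$ the offset. For a pair $\{i,i+1\}$, the flex conditions are
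\begin{equation}\label{pair}
w'_i=w_{i+1}-s,\qquad w'_{i+1}=w_i+s.
\end{equation}
For a longer cell, they say that $w'=w$ is affine of slope $s$ on the cell. In both cases the velocities in the odd row are determined.
\end{lemma}

\noindent
{\em Proof.}\ The two slanted lines through the site $i+\frac12$ give (\ref{pair}) and determine its velocity. Its horizontal variable is $u+(w_i-w_{i+1})/2$. In a longer cell these sites touch, so $w$ is affine. The two expressions $w_i+s=w_{i+2}-s$ for $w'_{i+1}$ then fix the slope. The converse is immediate. \hfill$\Box$

\paragraph{Windows and bands.} A {\em window} is an interval of more than $200$ integers which begins with an even one and ends with an odd one. Its first $100$ and last $100$ columns are its {\em margins}. A {\em band} is a stack of an even number of layers in a window, possibly with extra vacancies in the inner even rows. The outermost ten columns on each side are kept free of vacancies and form two rigid {\em pillars}.

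In this section we consider only flexes in which both pillars translate vertically. Thus $u=0$ on each piece of a row which reaches a pillar. The arrays $w$ and $w'$ of the bottom and top row are the {\em input} and {\em output}. All inputs will be constant on the outermost twenty columns of each side. For each band below, a flex is determined by its input and output.

An {\em idle band} consists of two equal layers in which all cells but the two outer ones are pairs. It forces $w$ to be constant on each outer cell and returns $w'=w$.

The band $\mathsf H_m$ consists of two equal layers containing the cell $\{m-1,m,m+1\}$, with one extra vacancy in column $m$ of the row which they share. The outer cells have ten or eleven columns, and all remaining cells are pairs.

\begin{lemma}\label{H}
The band $\mathsf H_m$ requires $\kappa_m(w)=0$ and returns $w'=w+\tau\delta_m$, with $\tau$ arbitrary.
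\end{lemma}

\noindent
{\em Proof.}\ Each pair is exchanged twice. The slanted lines from the entries $m\pm1$ end at the vacancy. The lines through the sites $m\pm1$ of the shared row give $w'_m=w_m$. The horizontal edges in the two odd rows give $\kappa_m(w)=\kappa_m(w')=0$. There are no other conditions. \hfill$\Box$

\paragraph{A sliding loop.} Straight lines of a kagome framework can slide infinitesimally; see \cite{GH}. The next band joins two such lines into a loop, which allows non-zero offsets.

Let $j-i\geq3$ be odd, with $i$ and $j$ at distance at least $30$ from the ends of the window. Choose $e'\equiv i$ and $e\equiv j \pmod 2$ at distance $12$ or $13$ from the left and right end. The band $\mathsf R_{ij}$ has rows $0,\dots,8$. Its first, third and fourth layers have outer cells $x\leq e'$ and $x\geq e$. Its second layer has outer cells $x\leq e'+1$ and $x\geq e-1$. The first layer contains the triples centered at $i$ and $j$, and all other cells are pairs. There are four extra vacancies, in columns $e'-1$ and $e+1$ of rows $2$ and $4$.

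\begin{lemma}\label{R}
The band $\mathsf R_{ij}$ requires that $w$ be affine on the two triples, with a common slope $s$. The output is determined by $w$ and satisfies
\begin{equation}\label{ripple}
w'_x=w_x+2s(-1)^{x-i}\qquad (i+2\leq x\leq j-2).
\end{equation}
If $x\notin[i-3,j+3]$ and $w$ is constant on $[x-2,x+2]$, then $w'_x=w_x$. The output determines the input.
\end{lemma}

\noindent
{\em Proof.}\ Let $u_2=-s$ and $u_4$ be the horizontal variables of rows $2$ and $4$ between the extra vacancies. Let $w=z$ on the right pillar. Strips of triangles attach the sites $(e+\frac12,1)$ and $(e+\frac12,5)$ to this pillar, and row $3$ gives $u=0$ at $(e\pm\frac12,3)$. By (\ref{edges}),
\[
w(e,2)=z+u_2,\qquad w(e,4)=z-u_4,\qquad w(e+\tfrac12,3)=z+2u_2=z-2u_4 .
\]
Hence $u_4=s$. The four slanted edges at $(e-\frac12,3)$ now give $w=z$ there and $w(e-1,2)=w(e-1,4)=z+s$.

The offsets of the four layers are therefore $s,-2s,s,0$. The values just found in the even rows are those which (\ref{pair}) would give if the pairs continued indefinitely over the constant input $z$. So this end imposes no further condition on an input which is constant from $e-2$ on. The left end is symmetric.

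Let $v$ be the array produced by the first layer, with its pairs continued in this way. Lemma~\ref{layer} gives the stated requirement. Put $\chi_x=(-1)^{x-i}$ and let $S$ exchange the entries $x,x+1$ for all $x\equiv i \pmod 2$. The second layer produces $Sv+2s\chi$, and the last two subtract $s\chi$. Thus
\[
w'=Sv+s\chi .
\]
Between the triples $v=Sw-s\chi$, which gives (\ref{ripple}). Outside them, $v=w+s\chi$ where $w$ is constant, which gives the second claim. Finally, $v=Sw'+s\chi$ and $\kappa_i(v)=0$ imply $4s=\kappa_i(Sw')$. So $w'$ determines $s$, then $v$, then $w$. \hfill$\Box$

\medskip
Turning $\mathsf R_{ij}$ upside down gives a band $\mathsf R_{ij}^{-1}$ with the inverse relation. Let $\mathsf T_{ij}$ be $\mathsf R_{ij}$ followed by $\mathsf R_{ij}^{-1}$. It leaves the array unchanged, and requires zero kinks and equal slopes at $i$ and $j$.

These bands need zero kinks, which a parabola does not have. The alternating term in (\ref{ripple}) removes this obstacle.

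\begin{lemma}\label{instructions}
There is a constant $h_0$ such that, for any window and any columns $m,m'$ between its margins, the following bands of height $h_0$ exist. Both require the input to be constant on each margin.

(i) The band $\mathsf A_m$ returns $w+\tau\delta_m$, with $\tau$ arbitrary.

(ii) For $m-m'$ odd, the band $\mathsf C_{m,m'}$ requires $\kappa_m=\kappa_{m'}$ and returns $w$.

\noindent
There are no other conditions, and input and output determine the flex.
\end{lemma}

\noindent
{\em Proof.}\ Both bands begin and end with an idle band whose outer cells are the margins. To {\em open a port} at a column $i$ of a margin is to apply $\mathsf H_i$, which creates an arbitrary slope there. To {\em close} it is to apply $\mathsf H_i$ again. The next idle band whose outer cell covers the port forces the slope back to zero. Ports are placed at distance $30$, $50$ or $70$ from an end of the window, or one column further, as parity requires.

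For (i), open ports $i$ and $j$ of opposite parity in the left and right margin. Apply $\mathsf R_{ij}$, $\mathsf H_m$, $\mathsf R_{ij}^{-1}$, and close the ports. By (\ref{ripple}), the requirement of $\mathsf H_m$ is
\begin{equation}\label{read}
\kappa_m(w)=8s(-1)^{m-i}.
\end{equation}
This determines the common slope $s$ of the ports and does not restrict $w$. Adding $\tau\delta_m$ commutes with $\mathsf R_{ij}$, so the output is $w+\tau\delta_m$.

For (ii), we first define a test $\mathsf Z_m$. Open a port $k\not\equiv m$ in the outermost position on the left, apply $\mathsf T_{km}$, close the port, and apply an idle band whose left cell just covers it. The slope of the port is determined by the slope at $m$. Thus $\mathsf Z_m$ requires $\kappa_m=0$ and changes nothing.

Now open ports $i\equiv m$ and $i'\equiv m'$ in the two inner positions on the left, and $j\not\equiv m$ and $j'\not\equiv m'$ in the two inner positions on the right. Apply the band $\mathsf T$ to $i$ and $i'$, and then
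\[
\mathsf R_{ij},\ \mathsf Z_m,\ \mathsf R_{ij}^{-1},\ \mathsf R_{i'j'},\ \mathsf Z_{m'},\ \mathsf R_{i'j'}^{-1}.
\]
By Lemma~\ref{R}, the array remains constant where the two tests need it to be. Close the ports. All four ports have the same slope $s$, and (\ref{read}) gives $\kappa_m=8s=\kappa_{m'}$.

The heights are bounded, and idle bands make them equal. \hfill$\Box$

\section{A wall with one degree of freedom}\label{sec:wall}

We now build a strip whose bottom and top arrays are forced to be parabolas of length $L$. This takes a number of instructions proportional to $L$. To keep the strip thin, we first flatten the array on short gaps and then work between the gaps in parallel. We also store a very large dipole at each end, for use in Section~\ref{sec:second}.

\paragraph{Columns.} Let $L$ be large and odd, and put $q=\lceil3\log_2L\rceil$ and $r_\nu=-10(\nu+1)$ for $0\leq\nu\leq q$. The left margin of the {\em main window} ends at $r_q-11$, and its right margin begins at $L+11$. Two {\em side windows} of $220$ columns adjoin it. Let $r_-$ and $r_+$ be the even columns at the middle of the left and right one. A side window is {\em parked} when its cells are $\{r_\pm-1,r_\pm\}$, $\{r_\pm+1,r_\pm+2\}$ and two outer cells. There are no vacancies beyond the side windows.

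Put $\ell=2\lceil\sqrt L\rceil$. The {\em gaps} are the intervals $[p,p+199]$, for positive multiples $p\leq L-\ell$ of $\ell$. Cutting each gap in half divides the main window into {\em small windows}.

The {\em lower ladder} repeats the layer with pairs $\{1,2\},\dots,\{L-2,L-1\}$ and two outer cells. The {\em upper ladder} is the same pattern shifted two columns to the left.

\paragraph{Two programs.} A program is a stack of bands, listed from the bottom up. Unless stated otherwise, the bands occupy the main window and the side windows are parked. We abbreviate $\mathsf C_{m,m+1}$ to $\mathsf C_m$.

The {\em first program} consists of $\mathsf H_{r_\nu}$ for all $\nu$, then $\mathsf C_{r_0-2,1}$, then $\mathsf C_{r_{\nu+1}+2,\,r_\nu-1}$ for $\nu<q$. It ends with $\mathsf C_{r_-+2,\,r_q-1}$ in the union of the left and main windows.

The {\em second program} has six steps.
\begin{enumerate}
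\item $\mathsf C_{r_++2,\,r_q-1}$ in the union of the main and right windows.
\item $\mathsf C_m$ for all $m\in[1,L-2]$ within distance $10$ of a gap.
\item $\mathsf A_m$ for $p+2\leq m\leq p+200$, for each gap.
\item In all small windows at once: first the remaining $\mathsf C_m$ with $m\in[1,L-2]$; then $\mathsf A_m$ for all $m\in[0,L-2]$ at distance more than $5$ from the gaps; then $\mathsf C_m$ for all $m\in[-1,L-4]$ at distance more than $10$ from the gaps. A window which has finished is idle.
\item $\mathsf A_m$ for all $m$ within distance $5$ of a gap; then $\mathsf C_m$ for all $m$ within distance $10$ of a gap.
\item $\mathsf C_{r_0+2,1}$; then $\mathsf H_{r_\nu}$ for all $\nu$.
\end{enumerate}
The total height $h$ of the two programs satisfies $\sqrt L\leq h=O(\sqrt L)$.

\paragraph{The strip.} The {\em low part} is a lower ladder of height $6h+4$ in the main window. Alongside it, the side windows have no vacancies for $3h$ rows, then carry $\mathsf H_{r_\pm}$, and then are parked for $3h$ rows. Above it come the first program, a {\em pause} of height $6h$ made of identical idle bands, and the second program. The {\em high part} is the low part turned upside down, with the upper ladder in place of the lower one. The rows run from $0$ to
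\[
W=19h+8=O(\sqrt L).
\]

Define an increasing array by
\begin{equation}\label{parabola}
f_i=\frac{L^2-1}{6}\,i+i(L-i)\qquad(0\leq i\leq L),
\end{equation}
extend it by constants on both sides, and put $g_i=f_L-f_{L-2-i}$.

\begin{theorem}\label{wall}
The flexes of the strip which vanish on the far left and are a vertical translation on the far right form a one-dimensional space. It has a generator with bottom array $f$ and top array $g$. Wherever a side window is parked, the only edges joining the columns $x\leq r_\pm$ to the columns $x>r_\pm$ are horizontal, and for this generator $w$ changes by at least $L^3$ along each of them.
\end{theorem}

\noindent
{\em Proof.}\ The rows on which instructions begin and end have no vacancies, so $u=0$ on them. Hence all pillars translate vertically and Section~\ref{sec:techniques} applies.

Let $w=z$ on the far right. The bottom array is $0$ for $i\leq0$ and $z$ for $i\geq L$. Step 3 does not alter the kinks compared at the start of step 4. So steps 2 and 4 require that its kinks at $1,\dots,L-1$ have a common value $-2\theta$.

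The top array is $0$ for $i\leq-2$ and $z$ for $i\geq L-2$. Step 5 does not alter the kinks compared at the end of step 4. So steps 4 and 5 require that its kinks at $-1,\dots,L-3$ have a common value $2\theta'$.

By (\ref{dipole}), the other comparisons require that the dipole created at $r_0$ have coefficient $2\theta=2\theta'$, the one at $r_\nu$ coefficient $2^{\nu+1}\theta$, and those at $r_\pm$ coefficient $2^{q+2}\theta$. The high part forces the second band $\mathsf H$ at each of these columns to remove the dipole.

Step 4 requires the array to be constant on each gap. This is a triangular system for the coefficients in step 3, with exactly one solution.

Steps 4 and 5 add each of $\delta_0,\dots,\delta_{L-2}$ exactly once. These form a basis of the arrays supported on $[-1,L-1]$ whose even entries and odd entries both sum to zero. Since $L$ is odd, both sums for the top array minus the bottom array are equal to $z-\theta(L^3-L)/6$. Thus a flex exists exactly when $z=\theta f_L$, and it is then unique.

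For the last claim take $\theta=1$. Column $r_\pm+\frac12$ is vacant in a parked window. The entries at $r_\pm,r_\pm+1$ are alternately $(0,2^{q+2})$ and $(-2^{q+2},0)$, up to a common constant. \hfill$\Box$

\section{From walls to a periodic packing}\label{sec:periodic}

We now turn the triangular lattice so that it is generated by $a=(\sqrt3/2,1/2)$ and $b=(\sqrt3/2,-1/2)$. Put $c=a-b$ and $n=W/2-2$, and let $\Lambda_0$ be generated by
\[
\lambda_1=(L+W)a-nb,\qquad \lambda_2=(L+W)b-na .
\]
The plane is tiled by the $\Lambda_0$-translates of four lattice polygons:
\begin{itemize}
\item the {\em hole}, the rhombus spanned by $La$ and $Lb$;
\item the {\em core}, the rhombus spanned by $-(n+4)a$ and $-(n+4)b$;
\item the {\em $a$-wall}, the hexagon with successive sides $La$, $nc$, $-(n+4)b$, $-La$, $-nc$, $(n+4)b$, starting at $0$;
\item the {\em $b$-wall}, its mirror image in the horizontal axis.
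\end{itemize}
The sides of the holes are called {\em chains}. The vertical sides of the walls are called {\em spokes}. A spoke joins an obtuse corner of a core to an obtuse corner of a hole.

In coordinates $(x,y)$ with rows parallel to $a$, the chains of the $a$-wall run from $(0,0)$ to $(L,0)$ and from $(-2,W)$ to $(L-2,W)$. We give this wall the vacancies of the strip. They all lie in its interior, since the windows extend only $O(\log L)$ columns beyond the chains and the first and last $3h$ rows carry only the ladders. The $b$-wall receives the reflected vacancies.

Let $P$ consist of all sites which are neither vacant nor interior to a hole. Let $E$ consist of all contacts of $P$ except those across the acute corners of the holes. We use the rectangular lattice
\[
\Lambda=\mathbb{Z}(\lambda_1+\lambda_2)+\mathbb{Z}(\lambda_1-\lambda_2).
\]
The density of $P$ is $O(W/L)=O(1/\sqrt L)$. We verify the conditions of Theorem~\ref{principle}.

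\paragraph{Condition (a).} Each core is rigid, and strips of triangles attach its spokes to it, except for their outermost sites. Consider a flex and a wall, and subtract the rigid motion of the core at its left end. Rows $2$ and $4$ have no vacancies, so the core at its right end translates perpendicularly to the wall. Each chain has one end on a core, so $u=0$ on both chains. The outermost site of a spoke is held by a chain edge and a spoke edge, and therefore moves with its core. The flex now extends to the whole strip by the two rigid motions. By Theorem~\ref{wall}, it is determined on the wall by the motions of the two cores.

In particular, all cores have the same angular velocity. If the flex is $\Lambda$-periodic, the rigid motions of two cores which differ by $2\lambda_1$ differ by a translation perpendicular to $\lambda_1$, proportional to this angular velocity. The translation is also perpendicular to $a$. Since $n\neq0$, the angular velocity vanishes. The two classes of cores modulo $\Lambda$ then have a relative velocity perpendicular to both $a$ and $b$. So the flex is constant.

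\paragraph{Condition (b).} Put the generator of Theorem~\ref{wall} on every $a$-wall and its mirror image on every $b$-wall, adding translations so that they agree at the cores. This gives a $\Lambda_0$-equivariant flex $U$ in which cores and spokes only translate. Since $f_1>0$,  and symmetrically at the other end, the acute corners of the holes open.

\paragraph{Condition (c).} Let $\omega=1$ on the chains, the spokes and the sides of the cores, and $\omega=0$ elsewhere. Each branch point is a crossing of two straight lines or a meeting of three edges at $120^\circ$. So $\omega$ is in equilibrium.

Let $F(p)=\sum_q\omega_{pq}U_{pq}$. At an inner vertex of a chain, with unit normal $\mathbf n$ pointing into the wall, (\ref{parabola}) gives $F=(4/\sqrt3)\,\mathbf n$. Otherwise $F$ vanishes, except at the corners of the holes.

We balance $F$ by a uniform pressure. Fill the vacancies for the moment, and give stress $1$ to the edges outside the closed holes and $\frac12$ to the chain edges. This stress is in equilibrium away from the chains. Its sum at an inner vertex of a chain is $-\sqrt3\,\mathbf n$. At each vacancy, add $-1$ on the six radial edges and $+1$ on the surrounding hexagon. This changes none of the sums. Since vacancies are not adjacent, we obtain a stress $\pi$ which vanishes on the missing edges and is positive on $E$.

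With $\frac43\pi$ in place of $\omega'$, equation (\ref{balance}) holds except at the corners of the holes. The values $U_e$ on the chains, and the sums of $\pi$, respect the reflections in both diagonals of a core. So the residues at the corners lie along these diagonals. Put $\psi=(L^2-1)/(3\sqrt3)$. By (\ref{parabola}), the residue is $(\psi+O(L))\,(1,0)$ at the corner $0$, and $-(\sqrt3\,\psi+O(L))\,c$ at the top of the upper spoke.

These are cancelled by a stress $\sigma_1=-\psi/\sqrt3+O(L)$ on the sides of the cores and a stress $\sigma_2=\sqrt3\,\psi+O(L)$ on the spokes. The obtuse corners of the cores are then balanced by the stress $\sigma_2-\sigma_1$ on the vertical diagonal, which is a lattice line. For large $L$ this last stress is positive. Adding all three to $\frac43\pi$ gives $\omega'$.

\section{The second-order condition}\label{sec:second}

It remains to verify (d). Bending shortens the span of the chains, and we must show that the rows inside the walls do not obstruct this. The two large dipoles serve this purpose.

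We look for a $\Lambda_0$-equivariant $V$. By the Farkas lemma, it is enough to prove
\begin{equation}\label{energy}
\sum_E\sigma_e|U_e|^2\geq0
\end{equation}
for every $\Lambda_0$-periodic stress $\sigma$ which is non-negative where $\omega=0$ and satisfies $\sum_E\sigma_e\,p_e\cdot Y_e=0$ for all equivariant fields $Y$. Such a stress is in equilibrium.

The field $U$ is constant along spokes and sides of cores. So the chain edges are the only ones which can contribute negatively to (\ref{energy}). We show that the contribution of the $a$-wall is non-negative, and the $b$-wall is the same. We use the coordinates of the strip and keep only horizontal edges. On these, $|U_e|^2$ is a fixed positive multiple of $(\Delta w)^2$, where $\Delta w$ is the change of $w$ along the edge. Put
\[
Q=\sum_{i=1}^L(f_i-f_{i-1})^2 .
\]
Then $WQ\leq L^6$ for large $L$.

\paragraph{Slanted edges.} Call a site {\em quiet} if $\sigma$ vanishes on all its slanted edges. The inner vertices of the chains are quiet, by equilibrium in the normal direction. An interior site of the wall which is not quiet has stressed slanted edges going both up and down. We may therefore follow such edges until we reach the boundary of the wall.

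In a stack of equal layers, a path of slanted edges stays within one cell. Hence the following sites are quiet: those of the low part with $0<x<L$; those of the high part with $-2<x<L-2$; and all those with $h+5\leq x\leq L-h-5$. Indeed, a path from any of them to the appropriate chain would end at an inner vertex, because it drifts by at most $h/2$ columns in the two programs.

Let $N_y$ be the stress on the edge of row $y$ which crosses the line $x=L/2+\frac14$, or zero if there is no such edge. This stress is constant along the quiet part of the row. Take for $Y$ the field which is constant away from these lines and jumps by $a$ across the line of each $a$-wall. We obtain
\begin{equation}\label{total}
\sum_{y=0}^WN_y=0 .
\end{equation}

\paragraph{Rows of the low and high parts.} On $[0,L]$, an even row of the low part has the array $f$, or $f$ with the pairs of the ladder exchanged. Since $f$ is increasing, the exchange does not decrease any $|\Delta w|$. Also $N_y\geq0$ for $y\neq0,W$. So each such row contributes at least $QN_y$, and the chain contributes exactly $QN_0$. On the odd rows $N_y=0$. The same holds in the high part.

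\paragraph{The other rows.} Let $B$ be the sum of $\sigma$ over the edges described in the last claim of Theorem~\ref{wall}. These edges have not been used so far, and they contribute at least $L^6B\geq WQB$. We claim that $N_y\leq B$ for each remaining row $y$.

If $y$ lies in the second program or the upper half of the pause, the left window is parked in all rows within $3h$ of $y$. Choose $x_1\in[h+6,h+7]$ with $x_1\in\mathbb{Z}+y/2$. Consider the triangle of sites $(x,y')$ with
\[
x>r_-,\qquad x+\tfrac12|y'-y|\leq x_1 .
\]
For large $L$ it lies in the interior of the wall and within these rows. Add the horizontal components of the equilibrium equations over the triangle. The edges entering through its left side contribute at most $B$. Every edge leaving through the other two sides points to the right and has non-negative stress, and the edge of row $y$ has stress $N_y$. So $N_y\leq B$.

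For the first program and the lower half of the pause, use the right window in the same way.

\medskip
Altogether, the contribution of the wall is at least $Q\sum_yN_y$, which vanishes by (\ref{total}). This proves (d). We may average $V$ with its mirror image in the horizontal axis, so that the deformed torus is still rectangular. Theorem~\ref{principle} now gives Theorem~\ref{main} for $d=2$.

\section{Higher dimensions}\label{sec:higher}

Let $k=d-2\geq1$. We replace each site of $P$ by a $k$-dimensional lattice of balls. The planar flexes are carried over by the affine correspondence of Borcea and Streinu \cite{BS10,BS16}.

Let $\Gamma\subset\mathbb{R}^k$ be the root lattice $A_k$, scaled to minimal distance $1$. Let $v_0,\dots,v_k$ be the vectors from the vertices of a regular Delaunay simplex of $\Gamma$ to its center. They sum to zero, span $\mathbb{R}^k$, and have squared length $k/(2k+2)$. Define $\rho>0$ by $\rho^2=1-k/(2k+2)$, so that $\rho^2>\frac12$. Let $M$ be the horizontal contraction of the plane with $|Ma|=|Mb|=\rho$. Then
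\[
|M(ia+jb)|^2=(i+j)^2(\rho^2-\tfrac14)+\tfrac14(i-j)^2 ,
\]
which exceeds $1$ for every non-zero lattice vector other than $\pm a,\pm b,\pm c$.

Replace the site $p=ia+jb$ of $P$ by the {\em fiber} $\{Mp\}\times\Gamma$ if $i+j$ is even, and by $\{Mp\}\times(\Gamma+v_0)$ if $i+j$ is odd. This gives a packing of unit diameter with periods $M\Lambda\times2L\Gamma$ and density $O(1/\sqrt L)$. It has three kinds of contacts: those within a fiber, one per ball over each $c$-edge, and $k+1$ per ball over each $a$-edge or $b$-edge. We keep the contacts within fibers and those over $E$.

\paragraph{Conditions (b) and (d).} Use the fields $M^{-1}U$ and $M^{-1}V$, constant on fibers. The products $p_e\cdot U_e$ and $p_e\cdot V_e$ are unchanged by this substitution, so (b) holds. On the rows of a wall, $|M^{-1}U_e|^2$ is still a fixed multiple of $(\Delta w)^2$. So Section~\ref{sec:second} supplies the required $V$.

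\paragraph{Condition (c).} Divide each planar stress equally among the contacts over its edge. The components along the fibers cancel, since $\sum v_j=0$. Within the fibers put $\omega=0$ and $\omega'=1$.

In (\ref{balance}), the load $F$ is now replaced by $M^{-2}F$. On a chain, its normal component is a positive constant and is balanced by a positive multiple of $\pi$. Its tangential component is balanced by a stress of size $O(L)$ along the chains, chosen to respect the two reflections. The leading terms of the corner residues change only by positive factors. So $\sigma_1<0<\sigma_2$ as before.

\paragraph{Condition (a).} We first note that the $a$-edges and $b$-edges connect $P$. In the square grid with axes $a$ and $b$, a vacancy is never next to the interior of a hole, even diagonally. Two vacancies can be next to each other only in the direction $a+b$. The missing sites therefore form separate rectangles and finite diagonal strings, and a grid path can be led around each of them.

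Let $(Z',Z'')$ be a periodic flex, with $Z'\in\mathbb{R}^2$ and $Z''\in\mathbb{R}^k$. The contacts within a fiber force $Z''$ to be constant on it. Indeed, the roots on which a non-trivial character of $\Gamma$ differs from $1$ span $\mathbb{R}^k$, so no non-constant Fourier mode is a flex.

Average the conditions over an $a$-edge or $b$-edge along the fiber, separately for each $v_j$. Since the $v_j$ sum to zero and span, $Z''$ agrees on the two fibers. So $Z''$ is constant. The component of $Z'$ along the edge is then constant on both fibers, because the differences of the $v_j$ generate $\Gamma$. Thus $Z'$ is constant on the fiber of any site which has both an $a$-edge and a $b$-edge.

Every maximal run of $c$-edges, possibly a single site, contains such a site. Either the run ends at a vacancy or at a corner of a hole, or it ends at an inner vertex of a chain. In the last case the ladder stops its other end at a vacancy. Along a run, the $c$-component of $Z'$ is copied from fiber to fiber. Since every site has an $a$-edge or a $b$-edge, $Z'$ is constant on all fibers. Then $MZ'$ is a periodic flex of the planar framework, and is constant.

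\medskip
Theorem~\ref{principle} applies, and the proof of Theorem~\ref{main} is complete.

\section{Conclusion}\label{sec:conclusion}

Collective jamming under periodic boundary conditions does not impose a positive lower bound on the density of congruent balls in any dimension $d\geq2$. The proof rests on the fact that vacancies in the triangular lattice can enforce a prescribed deformation while the contacts continue to carry a uniform pressure.

\medskip
Three questions are not answered by this construction.

\medskip\noindent
(1)\ Is the threshold for strict jamming zero in dimensions two and three? Our walls are bent by a shear of the torus, and the stress which holds them is not isotropic.

\medskip\noindent
(2)\ Can congruent disks be collectively jammed at arbitrarily low density in a square with hard walls?

\medskip\noindent
(3)\ How sparse can a collectively jammed packing of $N$ congruent disks be? Our planar packings have $N=O(L^{3/2})$ disks, and hence density $O(N^{-1/3})$. For local jamming in a square, the optimal order is $1/N$ \cite{Kah}.

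\end{document}
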